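\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\BP{\mathbb{P}}
\def\E{\mathcal{E}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\Pic{\mathrm{Pic}}
\def\Frob{\mathrm{Frob}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Isogenies of degree 7 over number fields]
{On elliptic curves with a 7-isogeny over number fields of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a non-CM elliptic curve over a number field $K$ with exactly one
nontrivial $K$-rational cyclic subgroup of $7$-power order. When $K=\Q$,
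Greenberg, Rubin, Silverberg and Stoll proved that the $7$-adic Galois image
of $E$ contains a Sylow pro-$7$ subgroup of $\mathrm{GL}_2(\Z_7)$. We prove this
for every quadratic and every cubic field, and show that it fails in degree $4$.
Over all quartic fields together, only finitely many $j$-invariants are
exceptions. Over quintic fields we find all the exceptions; they come from three
explicit polynomials. Over sextic fields there are infinitely many.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let
$$
\rho_{E,7}:G_K\longrightarrow \Aut(T_7(E))\cong \mathrm{GL}_2(\Z_7)
$$
be its $7$-adic representation. A $K$-rational isogeny of degree $7$ forces
the image to be triangular modulo $7$. We ask whether the image satisfies any
further constraint, apart from those given by the two diagonal characters
modulo $7$. The first half of the following definition is taken from \cite{GRSS}.

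\begin{defn}
A curve $E/K$ with a $K$-rational subgroup of order $7$ is {\em $7$-exceptional}
if $\rho_{E,7}(G_K)$ contains no Sylow pro-$7$ subgroup of $\Aut(T_7(E))$.
This is automatically the case if $E$ has complex multiplication (CM) over
$\bar K$, or two $K$-rational subgroups of order $7$, or a $K$-rational cyclic
subgroup of order $49$. We call $E$ {\em strictly exceptional} if it is
$7$-exceptional and has none of these three properties.
\end{defn}

Over $\Q$ the situation is understood. Greenberg \cite{greenberg} showed that the
analogous three properties explain all exceptional curves for the primes $p=5$
and $p>7$. Greenberg, Rubin, Silverberg and Stoll \cite[Theorem 5.5]{GRSS}
settled the case $p=7$ by a Chabauty computation in genus $12$: no curve over
$\Q$ is strictly exceptional. The $7$-adic images over $\Q$ have since been
classified, with no hypothesis on isogenies, through the work of Rouse, Sutherland
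and Zureick-Brown \cite{RSZB}, Furio and Lombardo \cite{FL}, and
Arango-Pi\~neros and Zureick-Brown \cite{AZ}; see also \cite{nguyen}.

Here we let $K$ range over all number fields of a given degree. Put
$$
f_1(v)=v^3-2v^2-v+1,\qquad f_2(v)=v^3-v^2-2v+1,
$$
\begin{equation}\label{jv}
j(v)=-\frac{[(v^2-3v-3)(v^2-v+1)(3v^2-9v+5)(5v^2-v-1)]^3}{f_1(v)f_2(v)^7}.
\end{equation}

\begin{thm}\label{main}
\begin{enumerate}
\item There is no strictly exceptional curve over any number field of degree at
most $3$.
\item The strictly exceptional curves over quartic fields have only finitely many
$j$-invariants in all. If $E/K$ is one of them, then $j(E)=j(v)$ where
$K=\Q(v)$ and $\Q(v^2-v)$ is quadratic. An example is given by
$v^2-v=(8+\sqrt{137})/15$.
\item A curve $E$ over a quintic field $K$ is strictly exceptional if and only
if $j(E)$ is $j(v)$ or $j(1-v)$ for a root $v\in K$ of one of the irreducible
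polynomials
\begin{align*}
g_1&=4v^5-6v^4-4v^3+11v^2+3v-3,\\
g_2&=v^5-4v^4+7v^3+v^2-10v-3,\\
g_3&=v^5+v^4-5v^3-8v^2+2.
\end{align*}
\item The strictly exceptional curves over sextic fields have infinitely many
$j$-invariants.
\end{enumerate}
\end{thm}

Thus $4$ is the least degree in which the theorem of \cite{GRSS} fails, and $6$
is the least degree in which it fails infinitely often. Theorem \ref{main}
determines the strictly exceptional curves over every field of degree at most
$5$, other than the quartic fields with a quadratic subfield. For those fields
we do not obtain the complete list, because our proof of finiteness uses an
ineffective theorem of Faltings.

The argument runs as follows. In \S\S\ref{imagesect}--\ref{familysect} we start
from Greenberg's use of the Frattini quotient and from a family of curves
constructed in \cite{GRSS}. The discriminant criterion of \cite{GRSS} depends on
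the class field theory of $\Q(\sqrt{-7})$, so we replace it by an exact
computation of two extension classes. This leads to two modular curves $X_+$ and
$X_-$ of genus $12$, each with an involution $w$. In \S\ref{jacsect} we show that
for every rational divisor $D$, the class of $D-wD$ lies in a cuspidal group of
order $7$. Projecting in this way to a factor of rank zero is a standard idea;
compare \cite{mazur,RSZB}. The main work is to solve the resulting linear
equivalences when $\deg D\le5$. For $X_+$ we do so by reducing modulo $2$
(\S\ref{plussect}), and for $X_-$ by turning them into identities between binary
forms (\S\ref{minussect}). The quintic exceptions have a geometric explanation:
$X_-$ has a plane model of degree $9$ with seven nodes, and the line through two
conjugate nodes meets it in five further points.

We rely on two earlier computations. One is the nonvanishing of $L(f,1)$ for the
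newforms of level $343$ with root number $+1$ \cite{LMFDB}. The other, needed only
in degrees $2$ and $4$, is the solution of two superelliptic equations in
\cite{FL,AZ} (Theorem \ref{superell}). For $K=\Q$ our argument gives a proof of
the theorem of \cite{GRSS} that avoids Chabauty's method.

\section{The image of $\rho_{E,7}$}\label{imagesect}

Let $\zeta$ be a primitive $7$-th root of unity, $L=\Q(\zeta+\zeta^{-1})$, and
$F=\Q(\sqrt{-7})$. Let $\omega$ be the mod $7$ cyclotomic character, so that
$\omega^3$ cuts out $F$. Fix a nonzero homomorphism $\kappa:G_\Q\to\F_7$ of
conductor $49$. From now on, $K$ is a number field of degree at most $6$.

Suppose $E/K$ has a rational subgroup $\Psi$ of order $7$, and put $E'=E/\Psi$.
Let $\psi$ and $\psi'=\omega\psi^{-1}$ be the characters of $\Psi$ and
$E[7]/\Psi$, and put $\xi=\psi/\psi'$. As extensions of one of these characters
by the other, $E[7]$ and $E'[7]$ define classes
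$$
b_E\in H^1(K,\F_7(\xi)),\qquad b_{E'}\in H^1(K,\F_7(\xi^{-1})).
$$
We have $b_E=0$ exactly when $E$ has a second rational subgroup of order $7$, and
$b_{E'}=0$ exactly when $\Psi$ lies in a rational cyclic subgroup of order $49$.
Let $K'$ be the field cut out by $\psi$ and $\psi'$. Its degree is prime to $7$.
The next lemma adapts \cite[Proposition 4.3.2]{greenberg}.

\begin{lem}\label{frattini}
\begin{enumerate}
\item $E$ is $7$-exceptional if and only if the restrictions of $b_E$, $b_{E'}$,
$\kappa$ to $G_{K'}$ are linearly dependent.
\item If $E$ is strictly exceptional, then $\xi=\omega^3$, some quadratic twist
of $E$ has $\psi=\omega^5$, and there is a relation
$mb_E+m'b_{E'}=m''\kappa$ with $(m,m')\ne(0,0)$. The right side is to be read
as $0$ unless $F\subseteq K$.
\end{enumerate}
\end{lem}

\begin{proof}
In a suitable basis the image consists of matrices
$\left(\begin{smallmatrix}a&b\\7c&d\end{smallmatrix}\right)$. The group of all
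such invertible matrices has a unique Sylow pro-$7$ subgroup $\mathcal S$, given
by $a\equiv d\equiv1\pmod 7$, and the preimage of $\mathcal S$ in $G_K$ is
$G_{K'}$. The Frattini quotient of $\mathcal S$ is $\F_7^3$, with coordinates
$b$, $c$ and $(\det-1)/7$. On $G_{K'}$ these are nonzero multiples of $b_E$,
$b_{E'}$ and $\kappa$. The Burnside basis theorem gives (i).

In (ii) the three restrictions are nonzero eigenvectors for $\Gal(K'/K)$, with
characters $\xi^{\pm1}$ and $1$. They are dependent, so $\xi^2=1$. Hence
$\xi=\xi^3=(\omega\psi'^{-2})^3=\omega^3$, and $(\psi\omega)^2=\xi\omega^3=1$,
which gives the twist. Separating eigenspaces gives the relation.
\end{proof}

By (i), being strictly exceptional is invariant under quadratic twist.

\section{Isogenies with character $\omega^5$}\label{familysect}

Let $U\subset\BP^1_\Q$ be the complement of the six roots of $f_1f_2$. Put
$\eta(v)=1/(1-v)$, and let $\Sigma\cong S_3$ be generated by $\eta$ and
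$v\mapsto1-v$. We write $\E_v$ for the curve called $B_v$ in \cite{GRSS}, and
use the following facts from \cite[Lemma 3.11, Remark 3.13, \S4]{GRSS}.
\begin{itemize}
\item $\E\to U$ is the universal elliptic curve with an embedding of
$\F_7(\omega^5)$. We call the image of the embedding $\Psi_v$. The natural map
$\BP^1\to X_0(7)$ is the quotient by $\eta$.
\item $\E_v$ has $j$-invariant \eqref{jv} and discriminant $-7^3f_1f_2^7$.
\item $\E_v'=\E_v/\Psi_v$ is the twist of $\E_{1-v}$ by $\omega^3$.
\end{itemize}
Let $b\in H^1(U,\F_7(\omega^3))$ be the class of $\E[7]$, and $b(v)$ its value at
$v\in U(K)$.

Subscripts $k$ are always read modulo $3$. Let $\gamma\in\Gal(L/\Q)$ be induced
by $\zeta\mapsto\zeta^4$, and put
$$
\theta_k=\gamma^k(\zeta+\zeta^{-1}),\qquad \alpha_k=1+\theta_k,\qquad
\pi_k=\theta_{k+1}-\theta_{k+2}.
$$
Then $\theta_k^3+\theta_k^2-2\theta_k-1=0$ and
$\theta_{k+1}=1-\theta_k-\theta_k^2$, and $\pi_k$ generates the prime above $7$.
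The roots of $f_1$ are the $\alpha_k$, those of $f_2$ are the $1-\alpha_k$, and
these six numbers are distinct modulo every prime not above $7$. Define
$$
A_k(v)=\pi_k(v-\alpha_k),\qquad B_k(v)=A_k(1-v),\qquad \phi=A_0A_1^2/A_2^3 .
$$
We have $\sum A_k=0$, and $\eta$ permutes the $\alpha_k$ cyclically. Hence the
vector $(A_k(\eta v))_k$ is proportional to a nontrivial cyclic shift of
$(A_k(v))_k$. In particular, $\phi$ is a cube root of unity at the fixed points
of $\eta$, which are the roots of $v^2-v+1$.

\begin{lem}\label{kummer}
Under a suitable isomorphism $\F_7(\omega^3)\cong\boldsymbol\mu_7$ over $L$, the
class $b$ is the Kummer class of $\phi$. There is a $\lambda\in\{2,4\}$ such that
$b(\eta v)=\lambda b(v)$ and $b(1-\eta v)=\lambda^{-1}b(1-v)$.
\end{lem}

\begin{proof}
Over $L$, $b$ is the Kummer class of some unit $\phi'$ on $U_L$. By the theory of
the Tate curve and the formula for the discriminant, the order of $\phi'$ is
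divisible by $7$ at the roots of $f_2$ and prime to $7$ at the roots of $f_1$.
Since $b$ is defined over $\Q$ and
$\F_7(\omega^3)=\boldsymbol\mu_7\otimes\omega^2$, the class of $\phi'$ lies in
the $\omega^{-2}$-eigenspace. That is, $\gamma\phi'\equiv\phi'^4$ modulo seventh
powers. So the orders at $\alpha_0,\alpha_1,\alpha_2$ are proportional to $1,2,4$
modulo $7$, and we may take $\phi'=c\phi$ with $c\in L^\times$.

If $v^2-v+1=0$ then $j(v)=0$. As $7$ splits in $\Q(\sqrt{-3})$, the module
$\E_v[7]$ is a sum of two characters over that field, so $b(v)=0$. Thus $c$ is a
seventh power in $L(\sqrt{-3})$, and therefore in $L$. For the last assertion,
the cyclic shifts of $\phi$ are $\phi^2$ and $\phi^4$ modulo seventh powers, and
$1-\eta v=\eta^{-1}(1-v)$.
\end{proof}

In particular $b\ne0$, so the generic curve of the family has just one rational
subgroup of order $7$. Thus $\E_v[7]/\Psi_v\subset\E_v'$ corresponds to
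$\Psi_{1-v}$, and for $E=\E_v$ the classes $b_E$ and $b_{E'}$ are nonzero
multiples of $b(v)$ and $b(1-v)$.

By Lemma \ref{kummer}, $b$ extends to the complement of $f_1=0$ in
$\BP^1_{\Z[1/7]}$. Since $\omega^3$ is trivial on $G_{\F_2}$, the reduction of
$b$ modulo $2$ assigns a value $\beta(P)\in\F_7$ to the Frobenius of each closed
point $P\ne(f_1)$ of $\BP^1_{\F_2}$.

\begin{lem}\label{attwo}
With a suitable normalization, $\beta(\infty)=1$, $\beta(0)=2$, $\beta(1)=4$, and
$\beta(v^2+v+1)=\beta(f_2)=0$. At the points of degree $4$ the values of $\beta$
lie in $\{3,5,6\}$, and at the points of degree $5$ they are nonzero.
\end{lem}

\begin{proof}
Let $\alpha\in\F_8$ be the reduction of $\alpha_0$. Then $\alpha^3=\alpha+1$,
$\pi_0$ reduces to $\alpha$, and $\gamma$ acts by $x\mapsto x^4$. Identify $P$
with its monic polynomial, taking the polynomial $1$ for the point $\infty$. The
product of $\phi$ over the geometric points of $P$ is
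$(\alpha^{\deg P}P(\alpha))^3$. So we may normalize $\beta$ by
$\alpha^{\beta(P)}=\alpha^{\deg P}P(\alpha)$. This gives the first five values.
Writing polynomials as strings of coefficients, the quartics $10011$, $11001$,
$11111$ give $3,6,5$, and the quintics $100101$, $101001$, $101111$, $110111$,
$111011$, $111101$ give $6,4,1,2,5,3$.
\end{proof}

Next we work in $\bar\Q_7$, with $\ord(7)=1$. Let $\varrho\equiv3\pmod 7$ be a
root of $v^2-v+1$, and put $z=(v-\varrho)/(v-1+\varrho)$. Then $z(1-v)=1/z(v)$,
and $\ord z=0$ if and only if $v$ reduces to neither $3$ nor $5$.

\begin{lem}\label{atseven}
If $\ord z\in\{0,1\}$ then $\ord(\phi^3-1)=2/3$. If $\ord z\le-1/4$ then
$\ord(\phi^3-1)\ge7/6$.
\end{lem}

\begin{proof}
Let $r=\varrho^2\equiv2$ and $\epsilon=z(\alpha_0)$, so $r^3=1$ and
$\ord\epsilon=1/3$. The map $\eta$ multiplies $z$ by a cube root of unity, and
$(\theta_1-2)/(\theta_0-2)\equiv2$. Hence $z(\alpha_k)=r^k\epsilon$, and $(A_k)_k$
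is proportional to $(r^k(z-r^k\epsilon))_k$. Up to cube roots of unity, $\phi$ is
therefore equal to both
$$
\frac{(1-x)(1-rx)^2}{(1-r^2x)^3}\ \text{ with }x=\frac{\epsilon}{z},\qquad
\frac{(1-x)(1-r^2x)^2}{(1-rx)^3}\ \text{ with }x=\frac{z}{\epsilon}.
$$
These series lie in $1+x\Z_7[[x]]$. Modulo $7$ the first begins $1+2x^2$ and the
second begins $1+4x$. The lemma follows.
\end{proof}

Recall that if $M\ni\zeta$ is tamely ramified over $\Q_7$ and $u\in M$, then
$M(u^{1/7})/M$ is ramified when $0<\ord(u-1)<7/6$ and unramified when
$\ord(u-1)\ge7/6$. So at a prime of $K$ above $7$, the class $b(v)$ is ramified
in the first case of Lemma \ref{atseven} and unramified in the second.

\begin{prop}\label{reduction}
If $[K:\Q]\le5$ and $E/K$ is strictly exceptional, then $E$ is a quadratic twist
of $\E_v$ for some $v\in U(K)$ with $b(v)\pm b(1-v)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{frattini} we may take $E=\E_v$. The conclusion is symmetric in $v$
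and $1-v$. Moving $v$ by an element of $\Sigma$ and using Lemma \ref{kummer}, we
may thus assume that
\begin{equation}\label{rel}
b(v)+m'b(1-v)=m''\kappa,\qquad m'\in\{0,1,-1\}.
\end{equation}
Since $b(v)\ne0$, it is enough to show that $m''=0$. Suppose not. Then
$F\subseteq K$ and $e:=[K:F]\le2$. Also $t:=m''\kappa(\Frob_2)\ne0$, since
$2^6\not\equiv1\pmod{49}$.

Write $2=\mathfrak p\bar{\mathfrak p}$ in $F$. At a prime of $K$ above $2$, of
residue degree $f\le2$, the reduction $\bar v$ lies in $\BP^1(\F_4)$ and the right
side of \eqref{rel} has Frobenius value $ft\neq0$. Since $\beta(v^2+v+1)=0$, we
must have $\bar v\in\BP^1(\F_2)$. Complex conjugation acts on $\F_7(\omega^3)$ by
$-1$. So, with a suitable trivialization of this module over $F$, the Frobenius
value of $b(v)$ is $f\beta(\bar v)$ above $\mathfrak p$ and $-f\beta(\bar v)$
above $\bar{\mathfrak p}$. Hence $\beta(\bar v)+m'\beta(1-\bar v)$ equals $t$
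above $\mathfrak p$ and $-t$ above $\bar{\mathfrak p}$.

At $\bar v=\infty,0,1$ this expression takes the values $1,2,4$ if $m'=0$, the
values $2,6,6$ if $m'=1$, and the values $0,-2,2$ if $m'=-1$. So $m'=-1$, and
$\bar v$ is $0$ at all primes above one of $\mathfrak p,\bar{\mathfrak p}$ and $1$
at all primes above the other. Let $\chi:G_F\to\F_7$ be the corestriction of
$b(v)$. Its Frobenius values at $\mathfrak p,\bar{\mathfrak p}$ are $2e,-4e$ or
$4e,-2e$. They are distinct, so $\chi$ is not a multiple of $\kappa$.

At a prime not above $7$, at least one of $b(v)$ and $b(1-v)$ is unramified, so
both are by \eqref{rel}. At a prime above $7$ we have $\ord z\in\frac14\Z$. Over
$\Q(\zeta)$, $\kappa$ is the Kummer class of a primitive $7$-th root of unity, and
$\ord(\zeta-1)=1/6$. So \eqref{rel} and Lemma \ref{atseven} exclude $\ord z=0$.
The same lemma then shows that one of $b(v)$ and $b(1-v)$ is unramified. Thus
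$b(v)$ agrees with a multiple of $\kappa$ on each inertia group above $7$. It
follows that $\chi$ differs from a multiple of $\kappa$ by an everywhere
unramified character. As $F$ has class number one, this is a contradiction.
\end{proof}

In the other direction we will use the following test.

\begin{lem}\label{test}
Suppose $v\in U(K)$ and $b(1-v)\in\F_7^\times\, b(v)$. Suppose that one embedding
of $K$ in $\bar\Q_7$ sends $v$ into $3+7\Z_7$, and that another gives $\ord z=0$.
Then $\E_v$ and $\E_{1-v}$ are strictly exceptional over $K$.
\end{lem}

\begin{proof}
They are $7$-exceptional by Lemma \ref{frattini}(i), and the second embedding
shows that $b(v)\ne0$. On $3+7\Z_7$ we have $\ord f_1=1$ and $\ord f_2=0$, so under
the first embedding \eqref{jv} reduces to the ordinary invariant $0$. Modulo $7$,
the bracket in \eqref{jv} is $15(v-3)(v-5)^7$ and the denominator is
$(v-3)^3(v-5)^{21}$. So under the second embedding $j(v)$ reduces to the
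supersingular invariant $-1$. A CM curve cannot exhibit both types of reduction
in the same characteristic.
\end{proof}

\section{The curves $X_\pm$ and their Jacobians}\label{jacsect}

The subgroups of order $7$ of $\E_v$ other than $\Psi_v$ form an
$\F_7(\omega^3)$-torsor $Z\to U$ with class $b$. Let $Y$ be the smooth projective
model of the curve of triples $(v,C,C')$ with $C\in Z_v$ and $C'\in Z_{1-v}$. It
has the involution $w(v,C,C')=(1-v,C',C)$. Let $X_\pm$ be the quotient of $Y$ by
the translations $(t,\mp t)$. Over $U$ it is the torsor with class
$b(v)\pm b(1-v)$, and over $L$ it has the equation
$$
X_\pm:\quad y^7=\phi(v)\,\phi(1-v)^{\pm1}.
$$
The curves $Y$ and $X_\pm$ are geometrically irreducible, and $X_\pm$ has genus
$12$ and good reduction away from $7$. Let $J_\pm$ be its Jacobian. The
automorphism $\sigma:y\mapsto\zeta y$ is a translation of the torsor, so it is
defined over $F$. The involution $w$ descends to $X_\pm$. On $X_+$ it commutes
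with $\sigma$, and it fixes every point above $v=1/2$ and $v=\infty$.

We call the six ramification points of $v$ the {\em cusps}. Let $G_i$ be the sum
of the three cusps above $f_i=0$, and let $T=G_1-G_2$. Then $wG_1=G_2$ and
$7T=\dv(f_1/f_2)$.

\begin{prop}\label{new}
There is an isogeny over $\Q$ from $J_+\times J_-$ to the new quotient of
$J_0(343)$, under which $w$ corresponds to the Fricke involution.
\end{prop}

\begin{proof}
Send $(v,C,C')$ to the cyclic isogeny $\E_v/C\to\E_v\to\E_v'\to\E_v'/C'$. This
defines a map $Y\to X_0(343)$ over $\Q$ carrying $w$ to the Fricke involution. It
identifies $Y$ birationally with $X_0(343)\times_{X_0(7)}\BP^1$, so it is the
quotient by a lift of $\eta$.

Decompose the holomorphic differentials on $Y_{\bar\Q}$ as
$\bigoplus\Omega_{m,m'}$ under the translation group $\F_7^2$. By Lemma
\ref{kummer}, $\eta$ permutes the summands by $(m,m')\mapsto(2m,4m')$ or its
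inverse. The differentials coming from $X_+$ and $X_-$ fill the summands with
$m'=\pm m\ne0$, and these represent each $\eta$-orbit with $mm'\ne0$ exactly once.
The two degeneracy maps to $X_0(49)$ forget $C$ or $C'$, so the old forms lie in
the summands with $mm'=0$. Hence the map from $J_+\times J_-$ to the new quotient
has finite kernel. Since $X_0(343)$ has genus $26$ and $X_0(49)$ has genus $1$,
both sides have dimension $24$.
\end{proof}

\begin{prop}\label{torsion}
The torsion subgroup of $J_\pm(\Q)$ has order $7$ and is generated by $T$.
\end{prop}

\begin{proof}
Write $J=J_\pm$, and let $\ell\ne7$. By Proposition \ref{new} and \cite{carayol},
$T_\ell(J)\otimes\bar\Q_\ell$ is a sum of two-dimensional representations with
cyclotomic determinant and conductor $7^3$. On each of them, wild inertia at $7$
acts through a nontrivial finite $7$-group with determinant $1$, and so fixes no
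nonzero vector. Hence it fixes no nonzero point of $J[\ell]$.

The group $J[1-\sigma]$ consists of the classes of cuspidal divisors of degree $0$
\cite[\S6]{PS}. It is killed by $7$, and $G_F$ permutes the cusps through a group
of order $3$ with orbits $G_1$ and $G_2$. So $J(F)[1-\sigma]$ is generated by $T$.
As $1-\sigma$ is nilpotent on $J(F)[7^\infty]$, it remains to show that
$T\notin(1-\sigma)J(F)$.

Suppose otherwise. Since $X_\pm$ has rational divisors of degrees $3$ and $7$,
every $F$-rational class contains an $F$-rational divisor. So
$\dv h=T-R+\sigma R$ for some $R$ and $h$ defined over $F$. The norm of $h$ to
$F(v)$ is $cf_1/f_2$ with $c\in F^\times$. Let $u\in L(v)$ be the function
$f_1/(f_2y^7)$. At the cusp above $\alpha_0$ the function $h/y$ is a unit, with
norm $cu(v)$. At the cusp above $1-\alpha_0$ the function $hy^{\pm1}$ is a unit,
with norm $c/u(1-v)$. Both cusps are fixed by $\sigma$, so $cu(\alpha_0)$ and
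$c/u(\alpha_0)$ are seventh powers in $\Q(\zeta)$, and hence so is
$u(\alpha_0)^2$. But $f_2(\alpha_0)$ and $\phi(1-\alpha_0)$ are units at $7$, and
the derivatives of $f_1$ and $\phi$ at $\alpha_0$ have valuations $2/3$ and $-1/3$.
So $\ord u(\alpha_0)^2=2\notin\frac76\Z$, a contradiction.
\end{proof}

\begin{thm}\label{rankzero}
If $D$ is a $\Q$-rational divisor on $X_\pm$, then $D-wD\sim nT$ for some
$n\in\Z$.
\end{thm}

\begin{proof}
Every weight $2$ newform $f$ on $\Gamma_0(343)$ with Fricke eigenvalue $-1$ has
$L(f,1)\ne0$ \cite[newspace 343.2.a]{LMFDB}. By Kolyvagin and Logach\"ev \cite{KL},
the associated abelian varieties have rank $0$ over $\Q$. So $(1-w)J_\pm(\Q)$ is
finite, by Proposition \ref{new}. Applying this to $7D-(\deg D)\,v^*(\infty)$
shows that $D-wD$ is torsion. Now use Proposition \ref{torsion}.
\end{proof}

\section{Points of small degree on $X_+$}\label{plussect}

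\begin{thm}\label{plus}
Every noncuspidal closed point $D$ of $X_+$ of degree $d\le5$ satisfies $wD=D$.
\end{thm}

\begin{proof}
A bar denotes reduction modulo $2$. The cover $\bar X_+\to\BP^1_{\F_2}$ is cyclic
of degree $7$. So a noncuspidal closed point of degree at most $5$ lies above a
point $P$ of the same degree with $\beta(P)+\beta(1-P)=0$. By Lemma \ref{attwo},
$\bar X_+$ has no closed points of degree $1$ or $4$. In particular,
$X_+(\Q)=\emptyset$ and the fiber $v^*(\infty)$ on $X_+$ is a closed point of degree
$7$. The only closed points of degree $3$ on $\bar X_+$ are $\bar G_1$ and
$\bar G_2$, because $f_1$ and $f_2$ are the only irreducible cubics over $\F_2$.
There are seven of degree $2$, permuted transitively by $\sigma$. The involution
$w$ preserves one of them, and therefore each of them.

On $\bar X_+$ the pullbacks of $b(v)$ and $-b(1-v)$ agree, so they are everywhere
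unramified. By class field theory they give a homomorphism
$\tilde\beta:\Pic(\bar X_+)\to\F_7$ with $\tilde\beta\circ w=-\tilde\beta$. We have
$\tilde\beta(\bar G_2)=\beta(f_2)=0$, so $\tilde\beta(\bar T)=0$. Write
$D-wD\sim nT$ with $|n|\le3$. Then $\tilde\beta(\bar D)=0$, so by Lemma \ref{attwo}
$\bar D$ is not a closed point of degree $5$.

Thus $\bar D$ is a sum of points of degree $2$, together with $\bar G_1$ or
$\bar G_2$ if $d$ is odd. Since $\bar T$ has order $7$, we get $n=0$ for even $d$
and $n=\pm1$ for odd $d$. Suppose $wD\ne D$. Then a function $h\in\Q(X_+)$ with
divisor $wD-D+nT$ has degree $2$, $4$, $6$ or $8$. The product $h\cdot w^*h$ is a
constant $c\in\Q^\times$, so $h^2=c$ on $v^*(\infty)$. That closed point has odd
degree, so the value of $h$ there is some $a\in\Q$. The zero divisor of $h-a$
contains $v^*(\infty)$. It must then have degree $8$, and its remaining point is
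rational. This contradicts $X_+(\Q)=\emptyset$.
\end{proof}

\section{Points of small degree on $X_-$}\label{minussect}

\begin{thm}\label{minus}
Let $D$ be a noncuspidal closed point of $X_-$ of degree $d\le5$ whose residue
field is generated by the value of $v$. If $wD\ne D$, then $d=5$ and the
$\Sigma$-orbit of that value contains a root of $g_1g_2g_3$.
\end{thm}

By Theorem \ref{rankzero}, after replacing $D$ by $wD$ if necessary, there is an
$h\in\Q(X_-)$ with divisor $wD-D+nT$, where $n\in\{0,1,3,5\}$. We treat the four
values in turn.

The following setup requires only that $D$ be a nonzero reduced rational divisor
of degree $d\le5$, without cusps, on whose geometric points $v$ is injective, and
that $\dv h\ge-D+nT$ with $h$ having a pole at every point of $D$. We regard
polynomials in $v$ as binary forms. Let $g$ be the form of degree $d$ that
vanishes on $v(D)$.

Write $h=\sum_{j\in\Z/7}h_j$ with $h_j\in y^jL(v)$. Since $\gamma(y)\in y^4L(v)$,
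we have $\gamma(h_j)=h_{4j}$. The formula
$h_j=\frac17\sum_i\zeta^{-ij}(\sigma^i)^*h$ shows that $h_j$ has order at least $n$
along $G_1$ and at least $-n$ along $G_2$, and that its other poles are simple and
lie above $g=0$. Since $v$ is injective on $D$, it also shows that {\em all seven
$h_j$ have the same nonzero polar part at each point of $D$}.

Choose seventh roots $t_k$ of $A_k/B_k$ with $y=t_0t_1^2t_2^{-3}$. Let
$m_{jk}\in\{0,\dots,6\}$ be the residue of $2^kj-n$ modulo $7$. Comparing orders at
the cusps gives
$$
h_j=(t_0t_1t_2)^n\mu_j\,\frac{p_j}{g},\qquad
\mu_j=\prod_{k:\,m_{jk}\ne0}t_k^{m_{jk}}B_k,
$$
where $p_j$ is a form over $L$, prime to $g$, of degree $d-\#\{k:m_{jk}\ne0\}$.
Some $p_j$ has degree $d-3$, so $d\ge3$. Also $\gamma(p_j)$ is proportional to
$p_{4j}$. If $i+j=i'+j'$, then $h_ih_j/(h_{i'}h_{j'})$ is a function of $v$ that
equals $1$ on $D$. This gives the congruences in the following table, where
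$q=p_0$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
n&(q_0,q_1,q_2)&\text{congruences modulo }g\\ \hline
0&&p_1p_6\equiv p_2p_5\equiv p_3p_4,\quad p_1p_4B_1\equiv p_2p_3A_1\\
1&(p_6,p_3,p_5)&q_0^2B_2\equiv qq_2A_2,\quad q_0q_1B_2\equiv qp_2\\
3&(p_1,p_4,p_2)&q^2A_2\equiv q_0p_6,\quad q_1q_2A_2\equiv qp_6,\quad
   q_0^2A_1B_2\equiv qq_2A_2B_1\\
5&(p_1,p_4,p_2)&q_0^2A_2\equiv qq_2B_2,\quad q_0q_1A_0A_2\equiv qp_5B_2
\end{array}
$$
Each congruence has two {\em shifts}, obtained by applying $k\mapsto k+1$,
$j\mapsto4j$. If a congruence is an equality then so are its shifts, because
$\gamma(h_j)=h_{4j}$. If its two sides differ by $cg$ with $c\in L^\times$, then
they are coprime, because each is prime to $g$. For $n\ne0$ the forms $q$ and $q_k$
have degree $d-3\le2$. The divisor of $q$ is then rational over $\Q$, so $q$ is
prime to every $A_k$ and $B_k$.

\begin{lem}\label{casezero}
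The case $n=0$ is impossible. Moreover, $\Q(X_-)$ contains no nonconstant function
of degree at most $5$.
\end{lem}

\begin{proof}
The products $p_jp_{-j}$ with $j\neq0$ have degree $2d-6<d$, so they are equal.
Next, $p_1p_4B_1-p_2p_3A_1$ has degree $2d-5$, so it is $cg$ for a constant $c$.
Suppose $c\ne0$. Then $d=5$ and $p_1p_4$ is prime to $p_2p_3$. From $p_1p_6=p_3p_4$
we see that $p_1$ is proportional to $p_4$. Applying $\gamma$, $p_4$ is
proportional to $p_2$, a contradiction. So $c=0$, and
$$
h_1h_4=h_2h_3,\quad h_4h_2=h_1h_5,\quad h_2h_1=h_4h_6,\quad h_1h_6=h_2h_5=h_3h_4 .
$$
Eliminating $h_3,h_5,h_6$ gives $h_1^2h_4=h_2^3$ and $h_4^2h_2=h_1^3$. Hence
$(h_1/h_4)^7=1$, which is absurd.

A nonconstant function of degree at most $5$ generates the function field together
with $v$. So its general rational fiber is a divisor $D$ as in our setup, with
$n=0$. This proves the second assertion.
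\end{proof}

\begin{lem}\label{ck}
If $n=5$, then $d=5$ and there are $c_k\in L^\times$ with
\begin{equation}\label{five}
q_k^2A_{k+2}-qq_{k+2}B_{k+2}=c_kg .
\end{equation}
If $n=1$, the same holds with $A$ and $B$ interchanged. In both cases
$q,q_0,q_1,q_2$ are pairwise coprime.
\end{lem}

\begin{proof}
The left side is divisible by $g$ and has degree $2d-5$. If it vanished for one
$k$, it would vanish for all $k$, and $(q_0/q)^{\pm7}$ would equal
$B_0B_1^2B_2^4/(A_0A_1^2A_2^4)$. This is not a seventh power.
\end{proof}

\begin{lem}
The case $n=1$ is impossible.
\end{lem}

\begin{proof}
We have $q_0q_1B_2-qp_2=cg$ for a constant $c$. Modulo $q$, therefore,
$$
c_0g\equiv q_0^2B_2,\qquad cg\equiv q_0q_1B_2,\qquad c_1g\equiv q_1^2B_0 .
$$
The first two give $c_0q_1\equiv cq_0$. The third then shows that the quadratic $q$
divides the nonzero linear form $c_0c_1B_2-c^2B_0$.
\end{proof}

\begin{lem}
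The case $n=3$ is impossible.
\end{lem}

\begin{proof}
The first two congruences have degree $2d-5$. So $q^2A_2-q_0p_6=ag$ and
$q_1q_2A_2-qp_6=a'g$, with constants $a,a'$ that vanish if $d<5$. Hence
\begin{equation}\label{cubic}
A_2(q_0q_1q_2-q^3)=(a'q_0-aq)g .
\end{equation}
Suppose $q_0q_1q_2=q^3$. Since $\deg q\le2$, we can extend $\gamma$ so that it fixes
the roots of $q$. Then the $q_k$ all have the same divisor, and so are proportional
to $q$. The third congruence now makes $g$ divide a nonzero quadratic form,
contrary to $d\ge3$.

So $d=5$ and $q_0q_1q_2-q^3=lg$ with $l\ne0$ linear. By \eqref{cubic} and its
shifts, $lA_{k+2}$ is a linear combination of $q$ and $q_k$. The coefficient of
$q_k$ is nonzero, since $A_{k+2}\nmid q$. If $l$ divided $q$, it would divide each
$q_k$ and hence $g$. So $l\nmid q$, and $q_k\equiv a_kq\pmod l$ for constants with
$a_0a_1a_2=1$. After rescaling the $q_k$ and the $A_k$ by elements of $L^\times$,
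we have
$$
q_k=q+lA_{k+2},\qquad q_0q_1q_2-q^3=lg .
$$
In particular $q$ is prime to each $q_k$. The rescaling introduces three constants
into the third congruence and its shifts. Multiplying these congruences together
shows that the constants have product $1$, so we can remove them by rescaling the
$B_k$. After multiplication by $l$, the congruences say that
\begin{equation}\label{big}
q_k^2(q_{k+2}-q)B_{k+2}-qq_{k+2}(q_k-q)B_{k+1}=l_k(q_0q_1q_2-q^3)
\end{equation}
for some linear forms $l_k$ over $L$.

Take \eqref{big} for $k+1$ and reduce modulo $q_{k+1}$. This shows that
$q_kB_{k+2}+ql_{k+1}$ is $q_{k+1}$ times a linear form. Reducing \eqref{big} for $k$
modulo $q$ identifies that form as $l_k$. Thus
\begin{equation}\label{star}
q_kB_{k+2}=q_{k+1}l_k-ql_{k+1}.
\end{equation}
Substituting \eqref{star} for $k=0$ and $k=2$ into \eqref{big} for $k=0$ leaves
\begin{equation}\label{syz}
A_0l_0+A_1l_1+A_2l_2=0 .
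\end{equation}
We can rewrite \eqref{star} as $q(B_{k+2}-l_k+l_{k+1})=l(A_kl_k-P_{k+2})$, where
$P_k=A_kB_k$. So there are $c_k\in L$ with
\begin{equation}\label{pair}
A_kl_k-P_{k+2}=c_kq,\qquad B_{k+2}-l_k+l_{k+1}=c_kl .
\end{equation}
Here $c_k\ne0$, because $A_k\nmid P_{k+2}$. Put $c=c_0+c_1+c_2$. Summing over $k$
gives $\sum P_k=-cq$ and $\sum B_k=cl$.

{\em Suppose $c\ne0$.} The $P_k$ lie in the span of $1$ and $v^2-v$. Hence so do $q$
and $A_kl_k$, which forces $l_k=\lambda_kB_k$ for constants $\lambda_k$. With
$e_k=c_k/c$, the equations \eqref{pair} become
\begin{align*}
(e_k+\lambda_k)P_k+e_kP_{k+1}+(e_k-1)P_{k+2}&=0,\\
(e_k+\lambda_k)B_k+(e_k-\lambda_{k+1})B_{k+1}+(e_k-1)B_{k+2}&=0 .
\end{align*}
Up to scaling, each of the triples $(P_k)$ and $(B_k)$ satisfies exactly one
nontrivial linear relation, and none of its coefficients vanishes. The first
displayed relation is nontrivial. Comparing outer coefficients for all $k$, we see
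that the two triples satisfy the same relation. Thus every $\lambda_k$ is $0$,
contradicting \eqref{star}.

{\em Suppose $c=0$.} Then $\sum P_k=0$ and $\sum B_k=0$. So the $B_k$ agree with the
original ones up to a common factor, and up to that factor
$B_k(\alpha_j)=\pi_k\theta_i$ whenever $\{i,j,k\}=\{0,1,2\}$. Put
$r_k=c_{k+1}/c_k$, and evaluate at $v=\alpha_k$. The first equations of
\eqref{pair}, with \eqref{syz}, give
$$
c_kq=P_{k+1}=-P_{k+2},\qquad l_{k+1}=r_kB_{k+1},\qquad l_{k+2}=r_kB_{k+2}.
$$
The second equations, for $k$ and $k+1$, then give $l_k=(1+r_k)B_{k+1}-B_k/r_k$ at
$\alpha_k$. Consequently the linear form $-l_0-(c_0/c_1)B_0$ takes the values
$$
\frac{c_2}{c_0}B_1(\alpha_0),\qquad B_0(\alpha_1),\qquad
\frac{c_0^2}{c_1c_2}B_0(\alpha_2)
$$
at $\alpha_0,\alpha_1,\alpha_2$. Every linear form $m$ satisfies
$\sum\pi_km(\alpha_k)=0$. With $\delta_k=\pi_k/\theta_k$, this yields
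$\delta_2/\delta_1=c_1^2c_2/c_0^3$. By symmetry
$\delta_1/\delta_0=c_0^2c_1/c_2^3$, and so
$$
\delta_1^3/(\delta_0^2\delta_2)=(c_0/c_2)^7\in(L^\times)^7 .
$$
Modulo $2$ we have $\delta_{k+1}\equiv\delta_k^4$, so the left side reduces to
$\delta_0\equiv1+\theta_0^{-1}$. This is neither $0$ nor $1$, and so it is not a
seventh power in $\F_8$.
\end{proof}

For the last case we need an explicit correspondence. Put
$$
S_k=\theta_k^2+t\theta_k-3,\qquad V_k=\theta_k^2+3\theta_k+3-2t,
$$
$$
x_1(t)=\frac{7(t-1)}{2t^2-5t+4},\qquad
x_2(t)=\frac{-4t^3+15t^2-10t+3}{2t^3-11t^2-2t+2}.
$$
Multiplying out, we find
$$
S_kV_k=(2t^2-5t+4)(x_1-\theta_k),\qquad
S_{k+1}^2V_k=(2t^3-11t^2-2t+2)(x_2-\theta_k).
$$
So, as points of $\BP^2$,
\begin{equation}\label{corr}
(A_k(1+x_1))_k=(\pi_kS_kV_k)_k,\qquad (A_k(1+x_2))_k=(\pi_kS_{k+1}^2V_k)_k .
\end{equation}
Eliminating $t$ shows that the image of $(x_1,x_2):\BP^1\to\BP^1\times\BP^1$ is the
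curve $Q=0$, where
$$
Q(x_1,x_2)=x_1^2(2x_2+1)(2x_1x_2+x_1+5x_2+2)-(9x_2+4)(x_1+x_2+2).
$$
The involutions in $\Sigma$ are $\tau_1v=1-v$, $\tau_2v=1/v$ and $\tau_3v=v/(v-1)$.
Substitution shows that
\begin{equation}\label{gi}
g_i\text{ is the numerator of }Q(v-1,\tau_iv-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{minus}]
We are left with $n=5$ and $d=5$. We first show that $q_0,q_1,q_2$ are linearly
dependent. Write $q_0q_1A_0A_2-qp_5B_2=lg$ with $l$ linear. By \eqref{five},
$q_0A_2$ is prime to $qB_2$. Comparing with \eqref{five} modulo $qB_2$, we get
$c_0q_1A_0-lq_0=aqB_2$ for a constant $a$. Modulo $q_0$, \eqref{five} now gives
$$
-c_1qq_2B_2\equiv c_0c_1g\equiv c_0q_1^2A_0\equiv aqq_1B_2 .
$$
So $q_0$ divides $aq_1+c_1q_2$, and there is a relation $\sum e_kq_k=0$. As the
$q_k$ are pairwise coprime, it is unique up to scaling and $e_0e_1e_2\ne0$.

Put $N_k=t_k^{-1}t_{k+1}^{-2}t_{k+2}^{-4}\in L(X_-)$. Then $N_k=q_k/q$ on $D$, and
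\begin{equation}\label{N}
N_{k+1}^2A_k=N_kB_k,\qquad w^*N_k=1/N_k,\qquad \gamma N_k=N_{k+1}.
\end{equation}
(The last two can be checked on seventh powers, since $\zeta\notin L$.) Consider
$\nu=(N_0:N_1:N_2):X_-\to\BP^2$. At a cusp in $G_1$ the orders of the $N_k$ are
$-1,-2,-4$ in some order, and at a cusp in $G_2$ they are $1,2,4$. So $\nu$ sends
the cusps to the coordinate vertices and all other points to the torus
$u_0u_1u_2\ne0$, and lines pull back to the class of $H=4G_1-G_2$.

Let $\Lambda$ be the line $\sum e_ku_k=0$. Then $\nu^*\Lambda=D+R$, where $R$ is
effective of degree $4$ and contains no cusp. It is rational, by \eqref{N} and the
uniqueness of $\Lambda$. Since $H-wH=5T\sim D-wD$, we have $R\sim wR$. Lemma
\ref{casezero} gives $R=wR$. Thus $R$ is a subscheme of $\nu^{-1}(\Gamma)$, where
$\Gamma$ is the intersection of $\Lambda$ with the conic $\sum e_k/u_k=0$. The
scheme $\Gamma$ has length $2$ and is stable under inversion in the torus.

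By \eqref{N}, the composite of $\nu$ with $(u_k)\mapsto(u_{k+1}^2/u_k)$ is
$v\mapsto(B_k/A_k)_k$. The latter map parametrizes a plane cubic birationally, and
sends both $1/2$ and $\infty$ to $(1:1:1)$. That point is therefore an ordinary node
and the only singularity of the cubic. Away from the cusps, $v$ is \'etale and $\nu$
is injective on each fiber of $v$. Hence, away from the cusps, $\nu$ is an immersion,
and it is injective except for ordinary nodes at the points
$(\zeta^i:\zeta^{4i}:\zeta^{2i})$, whose preimages lie above $1/2$ and $\infty$.

If $\Gamma$ were nonreduced, then $\nu^{-1}(\Gamma)$ would have length at most $3$.
So $\Gamma$ consists of two nodes, which must be inverse to each other. Therefore
$\Lambda$ is the set of points $(x\zeta_1^{4^k}+x'\zeta_1^{-4^k})_k$, for some
primitive $7$-th root of unity $\zeta_1$. Taking $x=1$ and
$x=1+\zeta_1+\zeta_1^2+\zeta_1^4$, with $x'$ the complex conjugate, we see that
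$\Lambda$ is spanned by $(\theta_{k+i})_k$ and $(\theta_{k+i}^2-3)_k$ for some $i$.

So a geometric point of $D$, with coordinate $v$, maps to $(S_{k+i}(t))_k$ for some
$t\in\BP^1(\bar\Q)$. Choose the power $\eta'$ of $\eta$ for which $(A_k\circ\eta')_k$
is proportional to $(A_{k-i})_k$, and put $v_1=\eta'(v)$ and $v_2=\eta'(1-v)$. By
\eqref{N}, $(A_k(v_2))_k$ is proportional to $(A_k(v_1)S_{k+1}^2/S_k)_k$. Thus
$(A_k(v_1))_k$ solves the linear equations
$$
\textstyle\sum a_k=0,\qquad\sum a_kS_{k+1}^2/S_k=0 .
$$
These are independent, because $v\ne1/2,\infty$. By \eqref{corr} they are also solved
by $(A_k(1+x_1(t)))_k$. Hence $v_1=1+x_1(t)$ and $v_2=1+x_2(t)$. Finally, $v_2$ is the
image of $v_1$ under an involution in $\Sigma$, so $v_1$ is a root of $g_1g_2g_3$ by
\eqref{gi}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $s=v^2-v$, so that $f_1f_2=s^3-4s^2+3s+1$. To treat quadratic points we need the
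following.

\begin{thm}[\cite{FL}, Corollary 3.3(1) and Theorem 3.5(1); \cite{AZ}, Theorem 1]
\label{superell}
Suppose $m,n,r$ are integers with $\gcd(m,n)=1$ and $m^3-4m^2n+3mn^2+n^3=cr^7$.
If $c=1$, then $r=\pm1$. If $c=7$, then $m/n\in\{-1,\frac43,\frac52\}$.
\end{thm}

This cubic form is equivalent to $x^3+x^2y-2xy^2-y^3$, which represents $1$ in exactly
nine ways \cite{baulin}. For $c=1$ the corresponding values of $m/n$ are
$$
\infty,\ 0,\ 2,\ -\tfrac14,\ 1,\ 3,\ \tfrac32,\ \tfrac{13}9,\ \tfrac{14}5 .
$$

\begin{lem}\label{quad}
Suppose $K=\Q(v)$ is quadratic, $s\in\Q$, and $b(v)\pm b(1-v)=0$. Then $\E_v$ has CM.
\end{lem}

\begin{proof}
Write $s=m/n$ in lowest terms, and let $p\ne7$ divide $m^3-4m^2n+3mn^2+n^3$. At a prime
of $KL$ above $p$, the number $v$ is integral and exactly one of the six numbers
$A_k(v),B_k(v)$ is a nonunit. Its valuation is divisible by $7$, because
$\phi(v)\phi(1-v)^{\pm1}$ is a seventh power. So the exponent of $p$ in the value of the
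cubic form is divisible by $7$. The exponent of $7$ is at most $1$, as the cubic is
Eisenstein in the variable $s+1$. Hence $s$ is one of the twelve values listed above.

The values $\infty,0,2,-\frac14$ make $v$ rational. If $s=\frac{14}5$ or $\frac43$, then
$v$ embeds in $2\Z_2$; this is impossible since $\beta(0)\pm\beta(1)\ne0$. If
$s=\frac52$, then $v^2-v+1=\frac72$, so $\ord z=1$ under some embedding. By Lemma
\ref{atseven}, $b(v)$ is then ramified and $b(1-v)$ is not, which is again impossible.
For the remaining values, \eqref{jv} gives the following classical singular moduli.
$$
\begin{array}{c|c|c}
s&j(v)&\text{discriminant}\\ \hline
-1&0&-3\\
1&-16^3(15\pm7\sqrt5)^3&-35\\
3&-48^3(227\pm63\sqrt{13})^3&-91\\
3/2&15^3(2168\pm819\sqrt7)^3&-112\\
13/9&-5280^3(236674\pm30303\sqrt{61})^3&-427
\end{array}
$$
This proves the lemma.
\end{proof}

Now let $E/K$ be strictly exceptional with $[K:\Q]\le5$, and take $v$ as in Proposition
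\ref{reduction}. Since $[K:\Q(v)]$ is prime to $7$, the relation $b(v)\pm b(1-v)=0$
already holds over $\Q(v)$. So $v$ lifts to a closed point $D$ of $X_\pm$ with residue
field $\Q(v)$.

Suppose $wD=D$. If $\deg D$ is odd, then $w$ fixes a geometric point of $D$. So
$v\in\{\frac12,\infty\}$, and $j(E)$ is one of the CM invariants $255^3$ and $-15^3$.
If $\deg D=2$, then $s\in\Q$, and $E$ has CM by Lemma \ref{quad}. By Theorems \ref{plus}
and \ref{minus}, only two possibilities remain:
\begin{itemize}
\item[(a)] $\deg D=4$ and $wD=D$, so that $K=\Q(v)$ is quartic and $\Q(s)$ is quadratic;
\item[(b)] $\deg D=5$, and the $\Sigma$-orbit of $v$ contains a root of $g_1g_2g_3$.
\end{itemize}
This proves Theorem \ref{main}(i).

\begin{proof}[Proof of Theorem \ref{main}(ii)]
In case (a), $D$ maps to a quadratic point of $C_\pm=X_\pm/w$. Since $w$ has at most
$14$ fixed points, $C_\pm$ has genus at least $3$. Neither curve has a function of degree
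$2$ over $\Q$. For $C_-$ this follows from Lemma \ref{casezero}. The curve $C_+$ is
geometrically a cyclic cover of the $s$-line of degree $7$, with three branch points and
exponents $1,2,4$, so it is a form of the Klein quartic.

The quadratic points of $C_\pm$ therefore inject into the surface
$W_2\subset\Pic^2(C_\pm)$. If there were infinitely many, then by Faltings' theorem
\cite{faltings} $W_2$ would contain a translate of a nonzero abelian subvariety defined
over $\Q$. As the genus is at least $3$, this subvariety would be an elliptic curve. By
Proposition \ref{new} its conductor would be $7^3$, and no elliptic curve over $\Q$ has
that conductor. This proves finiteness.

For the example, we have $A_kB_k=-\pi_k^2(s-1+\theta_{k+1})$ and
$$
M_k:=(s-2)+(s-1)\theta_k=(1+\theta_k)(s-1+\theta_{k+2}).
$$
So $\phi(v)\phi(1-v)=cM_2M_0^2/M_1^3$ for some $c\in L^\times$. Put
$u_k=\theta_k^2+2\theta_k+t$. Then
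\begin{multline*}
u_k^3u_{k+1}=(t^4+4t^3+13t-5)+(5t^3+21t^2+20t-10)\theta_k\\
+(t+1)(t^2+11t-4)\theta_k^2 .
\end{multline*}
Whenever $(M_k)_k$ is proportional to $(u_k^3u_{k+1})_k$, we get
$\phi(v)\phi(1-v)=c(u_0/u_1)^7$. This happens for $t=s=-1$. There $\phi(v)\phi(1-v)$ is a
cube root of unity, so $c$ is a seventh power. It also happens for $t^2+11t-4=0$ and
$s=-(2t+3)/15=(8\pm\sqrt{137})/15$. For this $s$, then, $b(v)+b(1-v)=0$ over $\Q(v)$.
The norm of $1+4s$ is $17/225$, which is not a square, so $\Q(v)$ is quartic. Under the
two embeddings of $\Q(\sqrt{137})$ in $\Q_7$ we have $s\equiv-1$ and $s\equiv3$. The first
gives $v\in3+7\Z_7$ for one choice of root, and the second gives $\ord z=0$. So Lemma
\ref{test} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Since $j(\eta v)=j(v)$, case (b) shows that the condition is necessary. Modulo $7$, the
polynomials $g_1,g_2,g_3$ factor into irreducibles as
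$$
4(v-3)(v^2-v+3)^2,\quad (v-3)(v^2+3v+1)^2,\quad (v-3)(v^2+2v-2)^2 .
$$
Their remainders on division by these quadratics are $56v$, $182v+70$ and $14v-14$, none
of which is divisible by $49$. By Sch\"onemann's criterion, each $g_i$ has an irreducible
quartic factor over $\Q_7$. None has a rational root, so each is irreducible over $\Q$.

Let $g_i(v)=0$ and $K=\Q(v)$. By \eqref{gi}, $v=1+x_1(t)$ and $\tau_iv=1+x_2(t)$ for some
$t$, which has degree at most $2$ over $K$. By \eqref{corr},
$$
\phi(\tau_iv)/\phi(v)=(S_2/S_0)^7 .
$$
Hence $b(\tau_iv)=b(v)$ over $K$. As $\tau_iv$ lies in the $\eta$-orbit of $1-v$, Lemma
\ref{kummer} gives $b(1-v)\in\F_7^\times\,b(v)$. The factorizations above supply the two
embeddings required in Lemma \ref{test}. So $\E_v$, $\E_{1-v}$ and their quadratic twists
are strictly exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Away from its branch points, $C_+$ is an $\F_7(\omega^3)$-torsor over the $s$-line. Its
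fiber at $s=-1$ is trivial over $\Q(\sqrt{-3})$, and hence over $\Q$. So the plane quartic
$C_+$ has a rational point. Projection from that point gives a map $X_+\to C_+\to\BP^1$ of
degree $6$ over $\Q$. By Hilbert's irreducibility theorem, the composite $Y\to\BP^1$ has
infinitely many irreducible fibers above rational points. These give infinitely many
sextic points of $X_+$ whose preimage in $Y$ is a single point of degree $42$.

At such a point $b(v)=-b(1-v)$. This class is nonzero, since otherwise the fiber of $Y$
above $v$ would split completely after adjoining $\sqrt{-7}$. Only finitely many CM
$j$-invariants have degree at most $6$. By Lemma \ref{frattini}(i), all but finitely many
of the corresponding curves $\E_v$ are strictly exceptional.
\end{proof}

\end{document}
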